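\documentclass{siamltex}

\begin{document}

\title{On-Line Difference Maximization Beyond Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a player who watches $n$ prices arrive and tries to buy low and sell high. Kao and Tate solved this problem when the order is uniformly random and profit is counted in ranks, and they asked about more realistic sources and other measures of profit. We count profit in money and allow unknown prices with arbitrary trends. We assume only that exchanging two consecutive prices changes the probability of the input by a factor of at most $\lambda$.

When many low/high pairs may be selected, there is a sharp threshold at $\lambda=2$. For $\lambda<2$ and large $n$, the best on-line algorithm earns a $\Theta(2-\lambda)$ fraction of the off-line profit, and a rule that only compares recent prices attains this order. For $\lambda\geq2$, no positive fraction can be guaranteed, even by a player who knows the distribution.

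When only one pair may be selected, the best fraction is $\Theta(1/(1+(\lambda-1)n))$ as long as $\lambda$ stays bounded away from 2. We also show that, in random order, a loss $q$ that increases with rank can be kept bounded in expectation exactly when $\sum_r r^{-2}\ln q(r)$ converges. This is the converse of a 1976 theorem of Gianini and Samuels.
\end{abstract}

\section{Introduction}
In this paper we ask how much randomness a price sequence must contain before an on-line player can trade on it profitably. Distinct real prices $p_1,\ldots,p_n$ are revealed on days $1,\ldots,n$. The player may buy one unit at the current price (a {\em low selection}) and sell it on a later day (a {\em high selection}). He holds at most one unit at a time, and he starts and ends with none. We write $x_t$ for the rank of $p_t$ among the first $t$ prices and $r_t$ for its final rank among all $n$, with rank 1 the smallest.

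Kao and Tate~\cite{KT} took the order to be uniformly random and the profit of a pair to be its difference in final ranks. They found that one pair yields $n-O(1)$, and that many pairs yield asymptotically $3/4$ of the off-line optimum. They left two directions open: sources closer to real markets, and objectives other than rank. Both matter, since a sequence in random order has no trend, and a gain in rank may come with a loss of money.

We use the following input model. A {\em source} chooses a set of $n$ prices in any way (with finite expectations), and then puts them in a random order whose law may depend on the set. Every joint distribution of distinct prices has this form. For $\lambda\geq1$, the source is {\em $\lambda$-exchangeable} if, given the set, exchanging the prices of two consecutive days multiplies the probability of an order by at most $\lambda$. The case $\lambda=1$ is random order, and it includes independent identically distributed (i.i.d.) prices.

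Any $\lambda>1$ already permits strong trends. For example, let an adversary write down any price path, and give each rearrangement a probability proportional to $\lambda^{-i}$, where $i$ is the number of pairs it reverses. This is the noise model of Mallows~\cite{Mallows}, in which each price moves by only $O(1)$ days on average when $\lambda>1$ is fixed. As a second example, let $p_t=s_t+z_t$, where $s$ is any process with $|s_{t+1}-s_t|\leq a$, and the $z_t$ have density $\frac12e^{-|z|}$ and are independent of $s$ and of each other. This source is $e^{2a}$-exchangeable. The same holds if the formula describes the logarithm of the price.

The closest earlier work on profit in money concerns {\em trading prophets}. Correa et al.~\cite{CCDHOS} obtained the optimal fraction $1/2$ of the off-line profit for i.i.d.\ prices. They obtained asymptotically the same fraction when the common distribution is unknown, and for independent prices in random order. They also showed that no fraction is possible for independent prices in a fixed order. Azar et al.~\cite{ABLV} obtained $1/3$ in that setting by giving both players a free initial unit and the on-line player knowledge of the distributions. Aggarwal et al.~\cite{AGWZ} treat unequal buying and selling prices. Our algorithms need no independence, no global shuffling, no knowledge of distributions, and no initial unit.

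Nonuniform orders have been studied for the secretary problem, both under general conditions~\cite{KKN} and for Mallows distributions~\cite{Jones,Pinsky}. Our condition resembles the bounded bias of Santha and Vazirani~\cite{SV}. We know of no earlier work on trading under it.

We consider the two games of~\cite{KT}, now played for money:
\begin{itemize}
\item Multiple pair selection: the player makes any number of nonoverlapping low/high pairs, and earns the sum of their price differences.
\item Single pair selection: the player makes at most one pair.
\end{itemize}
An algorithm has {\em ratio} $\rho$ if, on every $\lambda$-exchangeable source, its expected profit is at least $\rho$ times the expected off-line profit in the same game. It may be randomized and may know $n$ and $\lambda$. Let $M_n(\lambda)$ and $S_n(\lambda)$ be the suprema of the attainable ratios in the two games.

Our main result is that the first game has a sharp threshold:
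\[
M_n(\lambda)=\left\{\begin{array}{ll}
\Theta(2-\lambda)&\mbox{ if $\lambda<2$ and $n\geq20+4\ln\frac1{2-\lambda}$,}\\[1ex]
0&\mbox{ if $\lambda\geq2$,}
\end{array}\right.
\]
with absolute implied constants. We also find the exact threshold for every $n$: the ratio $M_n(\lambda)$ is positive if and only if $\lambda^{-1}+\cdots+\lambda^{-(n-1)}>1$. Thus purely local noise in the timing of an adversarial path is enough to earn a constant fraction of a prophet's profit, provided that the noise passes an explicit level.

The second game needs far more randomness. For $\lambda$ bounded away from 2 we show that $S_n(\lambda)=\Theta(1/(1+(\lambda-1)n))$, so a constant ratio is possible exactly when $\lambda=1+O(1/n)$. In that range we determine the objectives for which the $O(1)$ loss of Kao and Tate survives. This settles a question about the secretary problem that we describe in \S\ref{sec:loss}.

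\section{Multiple Low/High Selection}
This section proves the threshold result. Most estimates rest on one observation. If a one-to-one map sends each order in an event $A$ to an order in an event $B$ by at most $j$ exchanges of consecutive prices, then $\Pr[A]\leq\lambda^j\Pr[B]$.

\subsection{Off-line Analysis}
Following~\cite{KT}, we call the time between days $t$ and $t+1$ {\em interval $t$}, and we say that it is {\em active} if the player holds a unit during it. The profit is the sum of $p_{t+1}-p_t$ over the active intervals. Any set of intervals can be made active, so the off-line profit is $\sum_{t<n}(p_{t+1}-p_t)^+$.

To analyze an algorithm we condition on the set of prices $v_1<\cdots<v_n$. For a {\em cut} $k\in\{1,\ldots,n-1\}$, call $v_1,\ldots,v_k$ {\em small} and the other prices {\em large}. Let $U_t^k$ indicate that $p_t$ is small and $p_{t+1}$ is large, and let $D_t^k$ indicate the reverse. Then
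\[
p_{t+1}-p_t=\sum_k(v_{k+1}-v_k)(U_t^k-D_t^k),\qquad
(p_{t+1}-p_t)^+=\sum_k(v_{k+1}-v_k)U_t^k .
\]
Define the player's {\em gain} at cut $k$ as the sum of $U_t^k-D_t^k$ over the active intervals. To prove a ratio $\rho$, it suffices to show that the expected gain at every cut is at least $\rho$ times the off-line gain $\sum_tu_t$, where $u_t=E[U_t^k]$. We fix the cut from now on.

Our algorithms use only comparisons, so their guarantees also hold when the $v_k$ are replaced by any nondecreasing sequence. They therefore cover money, rank, and the logarithm of reinvested wealth simultaneously.

\begin{lemma}\label{lem:shift}
For $t\leq n-2$ we have $u_t\leq\lambda^2u_{t+1}$.
\end{lemma}

\begin{proof}
Move $p_{t+2}$ two days earlier. This map is one-to-one, uses two exchanges, and sends the event $U_t^k=1$ into the event $U_{t+1}^k=1$.
\qquad\end{proof}

\subsection{On-line Analysis}
The {\em window} of length $m\leq t$ at day $t$ consists of $p_{t-m+1},\ldots,p_t$. Our basic rule makes interval $t$ active if and only if $p_t$ is the minimum of its window. For $m=2$ this is a comparison with a single sample, an idea used in~\cite{CCDHOS}. Longer windows are needed to resist a downward trend.

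Put $\delta=2-\lambda$ and $c_m=1/(1+\lambda+\cdots+\lambda^{m-1})$. We will use the identities
\begin{equation}\label{eq:c}
\Bigl(\sum_{j=1}^m\lambda^{-j}\Bigr)^{-1}=\lambda^mc_m=1-\delta+c_m,
\qquad c_{m+1}=\frac{c_m}{\lambda+c_m}.
\end{equation}
The expected gain of the rule in interval $t$ is $g_t+e_t-d_t$, where these are the probabilities of the following events:

\vspace*{1em}

\begin{tabular}{cl}
$g_t$: & $p_t$ is the only small price in the window, and $p_{t+1}$ is large.\\
$e_t$: & $p_t$ is the minimum of the window, the window contains at least\\
& two small prices, and $p_{t+1}$ is large.\\
$d_t$: & $p_t$ is the minimum of the window, $p_t$ is large, and $p_{t+1}$ is small.
\end{tabular}

\vspace*{1em}

\begin{lemma}\label{lem:window}
With a window of length $m$,
\[ d_t\leq(1-\delta+c_m)\,g_t\qquad\mbox{and}\qquad e_t\geq c_m(u_t-g_t). \]
Hence the expected gain in interval $t$ is at least $\min\{c_m,\delta-c_m\}\,u_t$.
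\end{lemma}

\begin{proof}
Take an order counted by $d_t$. Its whole window is large. For $j\in\{0,\ldots,m-1\}$, move $p_t$ back by $j$ days, and then exchange the prices on days $t$ and $t+1$. This takes $j+1$ exchanges and produces an order counted by $g_t$. The new order determines both $j$ and the original order, because after we undo the last exchange, the position of the window's minimum reveals $j$. Therefore $g_t\geq d_t\sum_{j=1}^m\lambda^{-j}$, and (\ref{eq:c}) gives the first inequality.

Next take an order counted by $u_t$ but not by $g_t$. Its window contains at least two small prices. If the minimum of the window is on day $t-j$, move it to day $t$. This takes $j$ exchanges and produces an order counted by $e_t$. For each $j$ the map is one-to-one, so $u_t-g_t\leq e_t\sum_{j=0}^{m-1}\lambda^j=e_t/c_m$.

Together, the two inequalities give $g_t+e_t-d_t\geq(\delta-c_m)g_t+c_m(u_t-g_t)$.
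\qquad\end{proof}

The lemma explains the number 2. A long window makes $c_m$ small, and the rule is then profitable as soon as $\delta>0$.

For $\lambda<2$, let $m$ be the smallest integer with $c_m\leq2\delta/3$. Then $m\geq2$ and $c_{m-1}>2\delta/3$, so (\ref{eq:c}) gives
\begin{equation}\label{eq:m}
\delta/3<c_m\leq2\delta/3 .
\end{equation}
Our algorithm {\sc dip} makes no selection before day $t_0=\min\{m,12\}$. From then on it applies the basic rule with a window of length $\min\{t,m\}$.

The short windows at the start can lose money. We will charge these losses to the next day by means of the following lemma.

\begin{lemma}\label{lem:next}
Let $\lambda\leq2$ and $t\leq n-2$. If the window has length $i\geq12$ at day $t$ and length $i$ or $i+1$ at day $t+1$, then $d_t\leq0.51\,(g_{t+1}+12e_{t+1})$.
\end{lemma}

\begin{proof}
Let $F$ be the event that the window at day $t$ is entirely large and $p_{t+1}$ is small. Moving $p_t$ back as in the previous proof shows that $\Pr[F]\geq d_t\sum_{j=0}^{i-1}\lambda^{-j}$. The sum is at least $2-2^{-11}$, so $d_t\leq0.51\Pr[F]$.

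An order in $F$ with $p_{t+2}$ large is counted by $g_{t+1}$. If $p_{t+2}$ is small, move $p_t$ to day $t+2$. Then, if necessary, exchange the two small prices so that the smaller is on day $t+1$. The result is counted by $e_{t+1}$. It arises from at most two orders, by two and three exchanges respectively. Thus $\Pr[F]\leq g_{t+1}+(\lambda^2+\lambda^3)e_{t+1}$.
\qquad\end{proof}

\begin{theorem}\label{thm:dip}
Let $\lambda=2-\delta<2$. In every interval $t\geq m$, the expected profit of {\sc dip} is at least $\delta/3$ times the expected off-line profit in that interval. If $n\geq20+4\ln(1/\delta)$, then {\sc dip} has ratio at least $4^{-13}\delta$ over the whole game.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:window} and (\ref{eq:m}). For the second, Lemma~\ref{lem:shift} gives $\sum_tu_t\leq4^{12}\sum_{t\geq t_0}u_t$. It is therefore enough to show that the expected gain is at least $\frac\delta4\sum_{t\geq t_0}u_t$. If $m\leq12$, then $t_0=m$ and the first claim applies.

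Suppose that $m>12$. Then $2\delta/3<c_{12}\leq1/12$, so $\lambda>15/8$. This improves the estimate to $c_{12}\leq\lambda^{-11}<0.001$, and hence $\delta<0.01$. From $2\delta/3<c_{m-1}\leq1.99^{2-m}$ we get $m\leq3+1.5\ln(1/\delta)\leq n-1$.

Write $\kappa_t=c_{\min\{t,m\}}$. Put $\eta_t=(3/4)^t$ for $12\leq t\leq n-2$, and $\eta_{11}=\eta_{n-1}=0$. Bound $d_t$ by Lemma~\ref{lem:window} with weight $1-\eta_t$ and by Lemma~\ref{lem:next} with weight $\eta_t$. After summing over $t$, the expected gain is at least $\sum_{t\geq12}(A_tg_t+B_te_t)$, where
\begin{eqnarray*}
A_t&=&1-(1-\eta_t)(1-\delta+\kappa_t)-0.51\eta_{t-1}
\ \geq\ \delta-\kappa_t+0.99\eta_t-0.51\eta_{t-1},\\
B_t&=&1-6.12\,\eta_{t-1}\ \geq\ 3/4 .
\end{eqnarray*}
For $t\leq n-2$ we have $A_t\geq\delta-\kappa_t+0.31\eta_t$. There are three cases.
\begin{itemize}
\item If $t<m$, then $\kappa_t\leq1.99^{1-t}\leq0.31\eta_t$, so $A_t\geq\delta$.
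\item If $m\leq t\leq n-2$, then $A_t\geq\delta/3$ by (\ref{eq:m}).
\item If $t=n-1$, then $A_t\geq\delta/3-0.51(3/4)^{n-2}\geq\delta/4$ by the assumption on $n$.
\end{itemize}
Finally, $e_t\geq\kappa_t(u_t-g_t)\geq\frac\delta3(u_t-g_t)$. Hence $A_tg_t+B_te_t\geq\frac\delta4u_t$ for every $t\geq12$.
\qquad\end{proof}

The constant $4^{-13}$ comes from a crude treatment of the first days, and the ratio is much better near random order. For $\lambda\leq4/3$ we have $m=2$, and Lemma~\ref{lem:window} gives the fraction $2-\lambda-1/(1+\lambda)$ in every interval but the first. By Lemma~\ref{lem:shift}, the first interval carries at most $1/\sum_{j=0}^{n-2}\lambda^{-2j}$ of the off-line profit. So {\sc dip} has ratio $\frac12-O(\lambda-1+1/n)$.

\subsection{Optimality of the Threshold}\label{sec:opt}
We now show that $\Theta(2-\lambda)$ is the best possible order, even for algorithms that use the numerical prices. The hard input is a falling path with Mallows noise. To describe it, let the relative ranks $x_1,\ldots,x_n$ be independent, with $\Pr[x_t=j]$ proportional to $\lambda^{-j}$ for $1\leq j\leq t$. We call this the {\em falling order}. It gives a permutation with $i$ increasing pairs a probability proportional to $\lambda^{-i}$, so it is $\lambda$-exchangeable. In this order
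\[ \pi_t=\Pr[x_t=1]=\lambda^{t-1}c_t\geq1-1/\lambda . \]

Lemma~\ref{lem:ramsey} in the appendix lets us choose prices on which a given algorithm essentially uses only ranks, and on which only cut 1 matters. In the proofs that use it, constants in $O(\varepsilon)$ may depend on $n$ and $\lambda$.

\begin{theorem}\label{thm:upper}
For all $n\geq2$ and $\lambda\geq1$,
\[ M_n(\lambda)\leq\min\left\{(2-\lambda-c_{n-1})^+,\ \frac1{1+\lambda}\right\}. \]
For any larger ratio there is a single source on which no algorithm attains it, even with knowledge of that source. Moreover, $M_n(\lambda)>0$ if and only if $\sum_{j=1}^{n-1}\lambda^{-j}>1$.
\end{theorem}

\begin{proof}
Given an algorithm, let $b(p_1,\ldots,p_t)$ be the probability that it makes interval $t$ active after seeing these prices. Apply Lemma~\ref{lem:ramsey} to $b$, present the resulting prices in the falling order, and measure profit in units of $v_2-v_1$. Up to an error of $O(\varepsilon)$, both players' profits equal their gains at cut 1, and $b$ may be replaced by a function $b_t$ of $x_1,\ldots,x_t$.

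Let $w_t$ be the probability that $v_1$ arrives on day $t$. Delaying $v_1$ by one day removes one increasing pair, so $w_{t+1}=\lambda w_t$. The off-line gain in interval $t$ is $w_t$.

Put $\beta_t=E[b_t\mid x_t=1]$. The price $v_1$ arrives on day $t$ exactly when $x_t=1$ and all later relative ranks exceed 1. By independence, the player's expected gain in interval $t$ is
\[
w_t\beta_t-w_{t+1}E[b_t]\ \leq\ w_t\beta_t(1-\lambda\pi_t)\ =\ w_t\beta_t(2-\lambda-c_t),
\]
where we used $E[b_t]\geq\pi_t\beta_t$ and (\ref{eq:c}). Since $c_t\geq c_{n-1}$, summing over $t<n$ and letting $\varepsilon\rightarrow0$ proves the first bound.

For the second bound, put $n-1$ fixed prices from $(-\varepsilon,\varepsilon)$ in uniformly random order. Insert one more price, either $-1$ or $1$, on day $t$ with probability $w_t$. Both sources are $\lambda$-exchangeable. Let $\gamma_t$ be the probability that interval $t$ is active, given that the extra price comes after day $t$. It is the same for both sources and does not depend on which later day is chosen. Let $\gamma=\sum_{t<n}w_t\gamma_t/\sum_{t<n}w_t$. Up to $O(\varepsilon)$, the player earns at most a fraction $1-\lambda\gamma$ of the off-line profit on the first source, and at most $\gamma$ on the second. One of these is at most $1/(1+\lambda)$.

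Now fix a ratio $\rho$ larger than one of the two bounds, and take $\varepsilon$ small enough. The corresponding argument uses finitely many sources on a finite set of prices. Consider the finite game between these sources and the deterministic algorithms, with payoff equal to the expected profit minus $\rho$ times the expected off-line profit. Every randomized algorithm has negative payoff against some source. By the minimax theorem, one mixture of the sources gives every algorithm a negative payoff. This mixture is again $\lambda$-exchangeable.

By (\ref{eq:c}), the condition in the last claim is equivalent to $c_{n-1}<\delta$, so it is necessary by the first bound. If it holds, apply the basic rule only in interval $n-1$, with a window of length $n-1$. Lemmas~\ref{lem:shift} and~\ref{lem:window} show that this algorithm has a positive ratio.
\qquad\end{proof}

Theorems~\ref{thm:dip} and~\ref{thm:upper} give the main result. The threshold is the golden ratio for $n=3$, and it increases to 2 as $n$ grows. Since the falling order is a Mallows distribution, the threshold is sharp within the Mallows model alone.

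\section{Single Low/High Selection}
A player with only one pair cannot profit from many local reversals, and must instead find the extreme prices. The following lemma shows that a short enough stretch of days behaves almost like random order.

\begin{lemma}\label{lem:expose}
Let $L$ prices be arranged in a $\lambda$-exchangeable order. Given the days of any subset of them, each other price falls on each unoccupied day with probability at least $\lambda^{-2L}/L$.
\end{lemma}

\begin{proof}
Move the price from one unoccupied day to another by transposing the contents of successive unoccupied days. This is a bijection between the two sets of orders, and it leaves the given prices in place. Transposing days $s<t$ takes $2(t-s)-1$ exchanges, so the total is less than $2L$. Hence the probabilities of any two unoccupied days are within a factor $\lambda^{2L}$ of each other. The largest of them is at least $1/L$.
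\qquad\end{proof}

\subsection{Profit in Money}
The off-line gain at a cut is now at most the probability that some small price precedes some large price.

Our rule for a block of $L$ consecutive days, with $L$ divisible by 4, applies the classical secretary strategy twice. In the second quarter of the block, buy the first price that is below all earlier prices of the block, if there is one. In the fourth quarter, sell at the first price that is above all earlier prices of the block. If no such price comes, sell on the last day of the block.

\begin{theorem}\label{thm:single}
There are absolute constants $c,C>0$ such that, for $\lambda=2-\delta<2$ and $n\geq20+4\ln(1/\delta)$,
\[ \frac{c\,\delta}{1+(\lambda-1)n}\leq S_n(\lambda)\leq\frac{C}{1+(\lambda-1)n}. \]
For $\lambda\geq2$ we have $S_n(\lambda)=0$.
\end{theorem}

\begin{proof}
Let $L\geq0$ be the largest multiple of 4 with $L\leq n$ and $\lambda^{2L}\leq2$. Then $n/(L+4)=O(1+(\lambda-1)n)$. We prove the lower bound in two cases.

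\begin{description}
\item[Case 1: $L<2^{16}$.] Choose one interval uniformly at random, and make it active if {\sc dip} would. By Theorem~\ref{thm:dip}, this has ratio $\Omega(\delta/n)$, even against the off-line player with multiple pairs. This is enough because $n=O(1+(\lambda-1)n)$ in this case.

\item[Case 2: $L\geq2^{16}$.] Take $N=O(n/L)$ blocks of length $L$ such that every two consecutive days lie in a common block. Apply the block rule to one of them, chosen uniformly at random.

Fix a cut, and condition on the prices of all days outside the chosen block. The order inside the block is still $\lambda$-exchangeable. Call the block {\em mixed} if it contains both small and large prices. The gain is zero in a block that is not mixed.

In a mixed block, suppose that the second smallest, smallest, second largest, and largest prices lie in quarters 1, 2, 3, and 4, respectively. Then the rule buys the smallest price, sells the largest, and gains 1. By four applications of Lemma~\ref{lem:expose}, this has probability at least $8^{-4}=2^{-12}$.

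The gain can be $-1$ only if the first quarter is entirely large and the last price is small. In such an order, move the last price to any of the $L/4$ days of the first quarter. It becomes the only small price there, so distinct orders and days give distinct results. Each move takes fewer than $L$ exchanges. The gain is therefore $-1$ with probability at most $4\lambda^L/L\leq8/L$, and its expectation is at least $2^{-13}$.

If a small price precedes a large one, then some block is mixed. Hence the ratio is at least $2^{-13}/N$.
\end{description}

For the upper bound we may assume $\lambda>1$. Let $b(p_1,\ldots,p_t)$ be the probability that the algorithm buys on day $t$ when the input begins with these prices. Apply Lemma~\ref{lem:ramsey} to get prices $v_1<\cdots<v_n$ and functions $b_t$ of the relative ranks, with $\sum_{t<n}b_t\leq1$. Put $v_2,\ldots,v_n$ in the falling order, and insert $v_1$ on a uniformly random day. This source is $\lambda$-exchangeable.

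Let $\beta_t=E[b_t\mid x_t=1]$, computed in the falling order. Conditioning on $v_1$ being last gives
\[ 1\geq\sum_{t<n}\pi_t\beta_t\geq(1-1/\lambda)\sum_{t<n}\beta_t . \]
The player gains at cut 1 only by buying $v_1$, which has probability at most $\frac1n\sum_{t<n}\beta_t+O(\varepsilon)$. The off-line gain is $(n-1)/n$. Thus $S_n(\lambda)\leq\lambda/((\lambda-1)(n-1))$, and together with $S_n(\lambda)\leq1$ this proves the upper bound.

For $\lambda\geq2$, use the first source in the proof of Theorem~\ref{thm:upper}. Every on-line algorithm earns $O(\varepsilon)$ there, while a single off-line pair earns at least $1-w_n>0$.
\qquad\end{proof}

\subsection{Bounded Loss}\label{sec:loss}
Let $q$ be a nondecreasing function from the positive integers to $[1,\infty)$. Suppose that the player must make a low selection $\ell$ and a later high selection $h$, and that he pays $q(r_\ell)+q(n+1-r_h)$. For $q(r)=r$, the $n-O(1)$ theorem of~\cite{KT} says that the expected payment can be kept bounded. We ask for which $q$ this remains true.

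The same question for one selection goes back to the secretary problem. Chow et al.~\cite{CMRS} proved boundedness for linear $q$, and Mucci~\cite{Mucci} proved it for polynomial $q$. Gianini and Samuels~\cite{GS} showed that rules based on ranks have unbounded loss if $\sum_rr^{-2}\ln q(r)$ diverges. Gnedin~\cite{Gnedin} recorded that the case $q(r)=\exp(r^\beta)$ with $0<\beta<1$ was open. He also asked whether threshold rules that see the numerical values can have bounded loss when rank rules cannot.

The next theorem answers both questions. Its algorithm relaxes a rank threshold in stages, as do those of~\cite{CMRS,AMW}.

\begin{theorem}
If $\sum_rr^{-2}\ln q(r)<\infty$, then for each integer $K\geq1$ there is an algorithm that uses only relative ranks and has expected payment $O(1)$, uniformly over all $n$ and all $\lambda$-exchangeable sources with $\lambda^{2n}\leq K$. If the sum diverges, then the minimum of $E[q(r_\tau)]$ over all stopping times $\tau\leq n$ tends to infinity, even when the prices are independent, uniform on $[0,1]$, and fully observed.
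\end{theorem}

\begin{proof}
Suppose that the sum converges. Put
\[ A=16K,\qquad Q_j=q(A2^{j+1}),\qquad \theta_j=K2^{-j}(j+\ln Q_j). \]
By Cauchy condensation, $\sum_j2^{-j}\ln Q_j$ converges. Choose $j_0$ with $\sum_{j\geq j_0}\theta_j\leq1/10$. We may assume that $n$ is large.

Let $s=\lfloor n/3\rfloor$. The first $s$ days form a sample. The low selection is made in the next $s$ days, and the high selection is made symmetrically in the following $s$ days, using the same sample. We describe the low selection.

Let $J$ be the largest integer with $2^J\leq s/2$, and let $y_j$ be the $2^j$th smallest price in the sample. The selection period begins with consecutive blocks $B_{j_0},\ldots,B_J$, where $B_j$ has $\lceil\theta_jn\rceil$ days. These blocks fit in the period when $n$ is large. During $B_j$, accept the first price below $y_j$. If nothing is accepted in any block, take the last day of the period.

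If $r_\ell>A2^j$, then either $B_j$ has no price below $y_j$, or $y_j$ has final rank above $A2^j$. To bound these events, reveal the days of the prices in increasing order of price and use Lemma~\ref{lem:expose}.

In the first event, the $2^j$ smallest prices all miss $B_j$. This has probability at most $(1-\theta_j/K)^{2^j}\leq e^{-j}/Q_j$.

In the second event, fewer than $2^j$ of the $A2^j$ smallest prices fall in the sample. Until $2^j$ have done so, each falls there with conditional probability at least $s/(2Kn)\geq1/(8K)$. Comparison with a binomial variable of mean $2^{j+1}$ and the Chernoff bound give probability at most $\exp(-2^j/4)$.

Since $A2^{J+1}\geq n$, it follows that
\[
E[q(r_\ell)]\leq q(A2^{j_0})+\sum_{j\geq j_0}\left(e^{-j}+Q_j\exp(-2^j/4)\right).
\]
This is finite because $\ln Q_j=o(2^j)$, and it does not depend on $n$.

For the converse, let $\tau$ be any stopping time for independent uniform prices. Put $a_t=\Pr[\tau=t\mid\tau\geq t]$, taking $a_t=1$ if the condition has probability zero. Let $z\leq1/4$. The price $p_t$ is independent of the event $\tau\geq t$. So whenever $a_t>2z$, we have $\Pr[\tau=t,\ p_t>z]\geq\frac12\Pr[\tau=t]$.

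Also, $\tau$ is distributed as the first success in independent trials with success probabilities $a_t$, where $a_n=1$. If all trials with $a_t\leq2z$ fail, the first success has $a_t>2z$. Therefore
\[
\Pr[p_\tau>z]\ \geq\ \frac12\prod_{t:\,a_t\leq2z}(1-a_t)\ \geq\ \frac12\exp\Bigl(-2\sum_{t:\,a_t\leq2z}a_t\Bigr).
\]
Take $z_j=2^j/n$ for $2\leq2^j\leq n/4$, and let $\psi_j=-\ln\Pr[p_\tau>z_j]$. If $a_t>0$, the sum of $2^{-j}$ over those $j$ with $2z_j\geq a_t$ is at most $4/(na_t)$. Hence
\begin{equation}\label{eq:budget}
\sum_j2^{-j}\psi_j\leq8+\ln2 .
\end{equation}

Now suppose that for infinitely many $n$ some stopping time has $E[q(r_\tau)]\leq V$, where $V\geq1$. If $p_\tau>z_j$, then either $r_\tau>2^{j-1}$ or at most $2^{j-1}$ prices are below $z_j$. The Markov and Chernoff bounds give
\[ \Pr[p_\tau>z_j]\leq V/q(2^{j-1})+\exp(-2^j/8). \]
Thus $\psi_j\geq\min\{\ln q(2^{j-1}),\,2^j/8\}-\ln(2V)$. Substituting in (\ref{eq:budget}) and letting $n$ grow shows that $\sum_j\min\{2^{-j}\ln q(2^{j-1}),\,1/8\}$ converges. The minimum can then equal $1/8$ only finitely often. By condensation, $\sum_rr^{-2}\ln q(r)$ converges.
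\qquad\end{proof}

\section{Conclusion}
We extended on-line difference maximization to profit in money and to sources with arbitrary trends. With multiple pairs, a constant fraction of the off-line profit is attainable exactly when $\lambda<2$, and that fraction is of order $2-\lambda$. With a single pair, a constant fraction requires $\lambda=1+O(1/n)$. In that range, one series test decides which losses can be kept bounded, and for i.i.d.\ prices the numerical values do not enlarge this class.

Our thresholds are exact, but we have determined the ratios only up to constant factors, and for a single pair a factor of $2-\lambda$ separates our bounds. The impossibility for $\lambda\geq2$ concerns ratios with no additive term, and it uses price gaps of widely different sizes. It would be interesting to know what happens above the threshold when prices have bounded precision, or when the player may sell short or start with a free unit.

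\Appendix

\section{Reduction to Relative Ranks}
This appendix proves the lemma used in our upper bounds. Using Ramsey's theorem to force decisions to depend only on order is due to Moran, Snir, and Manber~\cite{MSM}; see also~\cite{CDFS} for its use in optimal stopping.

\begin{lemma}\label{lem:ramsey}
For every $n\geq2$ and $0<\varepsilon\leq1/2$ there is a finite set $W\subset[1,2)$ with the following property. Let $b$ map sequences of fewer than $n$ distinct prices to $[0,1]$. Then there are $v_1<\cdots<v_n$ in $W$, and functions $b_t$ of the relative ranks with values in $[0,1]$, such that $v_n-v_2\leq2\varepsilon(v_2-v_1)$ and
\[ b_t(x_1,\ldots,x_t)\leq b(p_1,\ldots,p_t)\leq b_t(x_1,\ldots,x_t)+\varepsilon \]
whenever $t<n$ and $p_1,\ldots,p_t$ are distinct elements of $\{v_1,\ldots,v_n\}$.
\end{lemma}

\begin{proof}
Let $W=\{2-\varepsilon^i:0\leq i<N\}$. For each $t<n$, color every $t$-element subset of $W$ by the list of the values $\lfloor b/\varepsilon\rfloor$ on its $t!$ orderings, indexed by their relative ranks. The number of colors depends only on $n$ and $\varepsilon$.

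Apply the finite Ramsey theorem successively for $t=1,\ldots,n-1$. If $N$ is large enough in terms of $n$ and $\varepsilon$, we obtain an $n$-element subset in which, for each $t$, all $t$-element subsets have the same color. On this subset $\varepsilon\lfloor b/\varepsilon\rfloor$ depends only on the relative ranks, and it defines $b_t$.

Finally, if $v_1=2-\varepsilon^i$, then $v_n-v_2<\varepsilon^{i+1}$ and $v_2-v_1\geq\varepsilon^i(1-\varepsilon)\geq\varepsilon^i/2$.
\qquad\end{proof}

\end{document}
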